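\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bG}{{\bf G}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bR}{{\bf R}}
\newcommand{\AP}{{\rm AP}}
\newcommand{\sr}{{\rm sr}}
\newcommand{\Z}{\mathbb Z}

\title{All sub-Ramsey numbers for three-term arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n)$ be the least $k$ such that $\{1,\ldots,n\}$ can be colored, using each color at most $k$ times, with no three-term arithmetic progression receiving three different colors. Axenovich and Martin proved that $f(n)$ equals an explicit function $Q(n)=8n/17+O(1)$ for $n\ge2600$, and conjectured that the restriction on $n$ is unnecessary.

We determine $f(n)$ for every $n$. For $n\geq2$ the conjectured formula has exactly two exceptions, $n=8$ and $n=16$. More generally, we classify all colorings without such progressions in which every color is used fewer than $n/2$ times. This gives a stability theorem with the best possible constant $20/41$. It also shows that the extremal colorings are essentially unique for $n\ge57$, but not for $n=56$.
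\end{abstract}

\section{Introduction}

We study colorings of $[n]=\{1,\ldots,n\}$. A set is {\it rainbow} if no two of its elements share a color. We write $\AP(3)$ for a three-term arithmetic progression, and call a coloring {\it rainbow-free} if it has no rainbow $\AP(3)$.

The theorems of van der Waerden and Szemer\'edi find monochromatic progressions when there are few colors or when one color is frequent. Rainbow progressions can be forced by two other kinds of hypotheses. The first is that no color is rare. Following work of Jungi\'c et al.\ \cite{J}, Axenovich and Fon-Der-Flaass \cite{AF} showed that a three-coloring of $[n]$ is not rainbow-free if all its classes have more than $(n+4)/6$ elements.

The second is that no color is frequent. This was introduced by Alon, Caro and Tuza \cite{ACT}. Let the {\it sub-Ramsey number} $\sr(3,k)$ be the largest $n$ for which $[n]$ has a rainbow-free coloring with all classes of size at most $k$. (This is the convention of \cite{AM}; the number defined in \cite{ACT,FJR} is larger by one.) The upper bound $(4.5+o(1))k$ of \cite{ACT} was improved to the correct order by Axenovich and Martin \cite{AM} and by Fox, Jungi\'c and Radoi\v ci\'c \cite{FJR}.

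\begin{theorem}[\cite{AM,FJR}]
$\sr(3,k)=17k/8+O(1)$.
\end{theorem}

The exact value has been known for large $k$. Longer progressions are treated in \cite{ACT,CFS,FJR,Ge}. Here we determine $\sr(3,k)$ completely.

\begin{theorem}\label{sr}
For every $k\ge1$,
$$\sr(3,k)=\left\lfloor\frac{17k}{8}\right\rfloor+
\begin{cases}
0,&\text{if }k\equiv1,2\pmod 8,\\
2,&\text{if }k=3\text{ or }k=7,\\
1,&\text{otherwise}.
\end{cases}$$
\end{theorem}

We deduce this from a description of all rainbow-free colorings of $[n]$ whose classes have fewer than $n/2$ elements. It is an analogue for intervals of the theorem of Montejano and Serra \cite{MS} on rainbow-free three-colorings of abelian groups of odd order. There, up to translation, one color lies in a proper subgroup, and outside this subgroup the other two are periodic and invariant under doubling and negation. Our proofs are self-contained and use no computer search.

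\section{Main Results}

Let $f(n)$ be the minimum, over all rainbow-free colorings of $[n]$, of the size of the largest color class. A coloring attaining the minimum is {\it extremal}.

\medskip\noindent{\bf Construction} (\cite{AM}){\bf .}
$$c_0(x)=\begin{cases}
\bG,&\text{if }x\equiv0\pmod{17},\\
\bR,&\text{if }x\equiv\pm1,\pm2,\pm4,\pm8\pmod{17},\\
\bB,&\text{if }x\equiv\pm3,\pm5,\pm6,\pm7\pmod{17}.
\end{cases}$$
Let $Q(n)$ be the least $k$ such that $c_0$ uses each of $\bR,\bB$ at most $k$ times on some $n$ consecutive integers. If $n=17t+r$ with $0\le r\le16$, then (see Lemma \ref{Q})
\begin{equation}\label{Qformula}
Q(n)=8t+\lfloor r/2\rfloor+\epsilon,\qquad\text{where $\epsilon=1$ if $r\in\{3,5\}$ and $\epsilon=0$ otherwise.}
\end{equation}
The main theorem of \cite{AM} gives $f(n)=Q(n)$ for $n\ge2600$, and $Q(n)-4\le f(n)\le Q(n)$ in general. Its authors conjectured that equality always holds. Clearly $f(1)=1$, and the remaining values are as follows.

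\begin{theorem}\label{main}
If $n\ge2$ and $n\notin\{8,16\}$, then $f(n)=Q(n)$. Moreover,
$$f(8)=3=Q(8)-1\qquad\text{and}\qquad f(16)=7=Q(16)-1.$$
\end{theorem}

Call a coloring $c$ {\bf standard} if, after renaming colors, there is an integer $a$ such that $c(x)=c_0(x-a)$ whenever $x\not\equiv a\pmod{17}$. We call $a+17\Z$ its {\it exceptional class}.

\begin{theorem}\label{stab}
{\rm(a)} Let $n\ge42$. Every rainbow-free coloring of $[n]$ whose classes all have fewer than $20(n-1)/41$ elements is standard. For every $n\equiv1\pmod{41}$, $n\geq 42$, this becomes false if classes of size $20(n-1)/41$ are allowed.

{\rm(b)} Let $n\ge57$. A coloring of $[n]$ is extremal if and only if it is standard, it is rainbow-free on its exceptional class, and it uses each of $\bR,\bB$ at most $Q(n)$ times. There is an extremal coloring of $[56]$ that is not standard.
\end{theorem}

\begin{remark}
The exceptional class cannot be prescribed: splitting the color $\bG$ of $c_0$ into two colors creates no rainbow $\AP(3)$. The uniqueness statement in \cite{AM} should be read with this freedom.
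\end{remark}

Both theorems follow from a classification. For odd $q\ge1$, a {\bf pattern modulo $q$} is a function $\varphi:\Z\to\{\bR,\bB\}$ of period $q$ such that $\varphi(2x)=\varphi(x)$ for all $x$. It is {\bf symmetric} if $\varphi(-x)=\varphi(x)$ for all $x$. It is {\bf rich} if each of the two colors appears on some two consecutive integers, neither divisible by $q$.

\begin{theorem}\label{structure}
Let $c$ be a coloring of $[n]$, with any number of colors, in which every class has fewer than $n/2$ elements. Then $c$ is rainbow-free if and only if two colors can be named $\bR$ and $\bB$ so that one of the following holds. Here $G$ is the set of integers of all other colors and $a=\min G$.
\begin{itemize}
\item[\rm(I)] $G=\{a\}$, and for each odd $y$ all elements of $[n]$ of the form $a\pm2^iy$, $i\geq0$, have the same color.
\item[\rm(II)] $|G|\ge2$, and there is a rich symmetric pattern $\varphi$ modulo some $q$ such that $G\subseteq a+q\Z$, the coloring is rainbow-free on $a+q\Z$, and $c(x)=\varphi(x-a)$ for every $x\notin a+q\Z$ that lies in an $\AP(3)$ of $[n]$ with an element of $G$.
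\item[\rm(III)] $G=\{a,a+d\}$, and $c(x)=\varphi(x-a)$ for $a<x<a+d$, where $\varphi$ is a rich non-symmetric pattern modulo the odd part of $d$. Let $j$ be the least positive integer with $\varphi(j)\ne\varphi(-j)$. Each of $[1,a-1]$ and $[a+d+1,n]$ has fewer than $j$ elements if $d$ is odd, and fewer than $2j$ if $d$ is even. These intervals are colored by reflection: $c(a-x)=c(a+x)$ and $c(a+d+x)=c(a+d-x)$. If $d$ is even, then $c(a)=c(a+d)$.
\end{itemize}
\end{theorem}

\begin{remark}
The bound $n/2$ is the natural limit for such a statement, since every two-coloring is rainbow-free. By Theorem \ref{main}, the classification covers all extremal colorings for every $n\geq 23$.
\end{remark}

\section{Definitions and notation, outline of the proof}

Intervals such as $[u,v]$ and $(u,v)$ consist of integers. We translate and reflect colorings freely, and write $I$ for the colored interval of $n$ integers.

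Consider a rainbow-free coloring with three colors $\bR,\bB,\bG$, called red, blue and green. Let $G$ be the set of green integers. We constantly use the following rule:
\begin{equation}\tag{$*$}
\text{if exactly one term of an $\AP(3)$ is green, the other two have the same color.}
\end{equation}
A color is {\bf solitary} if it never appears on two consecutive integers. A {\bf gap} is an interval $(u,v)$ between two successive green integers $u<v$, and its {\it length} is $v-u$. The {\bf tails} are the parts of $I$ to the left of $\min G$ and to the right of $\max G$; they may be empty.

A gap $(u,v)$ {\bf carries} a pattern $\varphi$ modulo $q$ if $q\mid v-u$ and $c(x)=\varphi(x-u)$ for all $x\in(u,v)$ with $x\not\equiv u\pmod q$. Lemma \ref{gap} shows that every gap is colored by a pattern modulo the odd part of its length. We call this its {\bf own pattern}, and call the gap {\bf rich} if its own pattern is rich.

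The reduction to three colors, the use of a solitary color, and the analysis of gaps by doubling come from \cite{AM}, which builds on \cite{AF}. In \cite{AM}, gaps of length $15$ and $17$ are shown to determine the coloring, and the other cases are handled by estimates that require large $n$. We replace these estimates by two exact statements. If one gap is rich, then all gaps carry the same pattern (Lemma \ref{spread}). If no gap is rich, then one color occupies at least half of $I$ (Lemma \ref{poor}).

The theorems are proved in Section \ref{proofs}. The lemmas are proved in Sections \ref{general} and \ref{specific}, independently of the theorems.

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{structure}]
{\bf Sufficiency.} This part uses neither richness nor the bound on the class sizes. A rainbow $\AP(3)$ must meet $G$.

In (I), the other two terms of an $\AP(3)$ through $a$ have the form $a\pm2^iy$ with the same $y$, so they have the same color.

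In (II), an $\AP(3)$ meeting $G$ either lies in $a+q\Z$ or has exactly one term there. In the latter case its other terms are congruent modulo $q$ to $a+x$ and $a+2x$, or to $a+x$ and $a-x$. They therefore have the same color.

In (III), translate so that $a=0$. Since $j<d/2$, both tails have fewer than $d$ elements. Thus the only possible $\AP(3)$ containing both $0$ and $d$ is $\{0,d/2,d\}$, which is not rainbow. By symmetry it remains to consider progressions containing $d$ but not $0$. Those centered at $d$ are handled by the reflection condition. Those of the form $\{d,d+x,d+2x\}$, or $\{d-2x,d-x,d\}$ with $d-2x>0$, are handled by $\varphi(-x)=\varphi(-2x)$. The remaining ones are $\{-y,(d-y)/2,d\}$ with $y>0$, and their first two terms have colors $\varphi(y)$ and $\varphi(-y)$. These agree, because $y<j$ if $d$ is odd, while $y$ is even and $y/2<j$ if $d$ is even.

\medskip\noindent{\bf Necessity.} Let $c$ be rainbow-free. It has at least three colors.

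\smallskip\noindent{\bf Step 1.} {\it Reduction to three colors.}
While there are at least four classes, merge the two smallest. This creates no rainbow $\AP(3)$. The new class has fewer than $n/2$ elements unless there are exactly four classes $A_1,\ldots,A_4$, each of size $n/4$. We show that this cannot happen.

If it does, then clearly $n\ge8$. Fix $i\ne j$ and merge the two classes other than $A_i,A_j$. By Lemma \ref{solitary} the resulting coloring has a solitary color, which we call green. It has $g\ge n/4\geq 2$ elements. Suppose some gap is rich. If $g\ge3$, Lemmas \ref{spread} and \ref{patterns} give $n>15(g-1)>4g$, a contradiction. If $g=2$, then $n=8$, and Lemma \ref{patterns} shows that the gap has length $7$. The class sizes are then $2,3,3$, again a contradiction.

So no gap is rich. By Lemma \ref{poor}, all integers adjacent to green ones lie in one class of size at least $n/2$, which must be the merged class. Hence green is $A_i$ or $A_j$, and no element of $A_i$ is adjacent to an element of $A_j$. This cannot hold for all pairs $i\neq j$.

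We thus obtain a rainbow-free three-coloring with all classes smaller than $n/2$. Call a solitary color green and the other two red and blue, and put $g=|G|$. If $g\ge2$, some gap is rich by Lemma \ref{poor}. If $g\geq3$, Lemmas \ref{spread} and \ref{patterns} give $n>15(g-1)$.

\smallskip\noindent{\bf Step 2.} {\it Red and blue are color classes of $c$.}
Suppose that red, say, was formed by merging. Its two parts were the smallest classes at that time, so each has at most $g$ elements. Hence $n<2g+g+n/2$, that is, $n<6g$. This is impossible for $g\ge3$.

If $g=1$, then red and blue each have $(n-1)/2$ elements, so $n\in\{3,5\}$. This contradicts Lemma \ref{small}.

If $g=2$, then $n\le11$, and by Lemma \ref{patterns} we may assume that $G=\{0,7\}$. Since $c$ is rainbow-free, each of $\{1,2,4\}$ and $\{3,5,6\}$ is monochromatic under $c$. The gap is rich, so one of these sets is red. But each of the two parts of red is a union of classes of $c$ with at most two elements in total, a contradiction.

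\smallskip\noindent{\bf Step 3.} {\it The three types.}
If $g=1$, rule $(*)$ gives (I). If $g\ge3$, Lemmas \ref{spread} and \ref{tails} give (II). Let $g=2$, and let $\varphi$ be the own pattern of the gap. If $\varphi$ is symmetric, Lemma \ref{tails} gives (II).

Otherwise, translate so that the gap is $(-d,0)$. Suppose the right tail has at least $j$ elements with $d$ odd, or at least $2j$ elements with $d$ even. Then Lemma \ref{extend} gives $c(j)=\varphi(j)$, whereas $(*)$ gives $c(j)=c(-j)=\varphi(-j)$, a contradiction. The left tail is bounded in the same way. The reflection condition follows from $(*)$, and the last condition of (III) follows from the progression $\{-d,-d/2,0\}$.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $c$ be a rainbow-free coloring of $[n]$ whose largest class has size $k<n/2$. Suppose that the set $G$ of Theorem \ref{structure} has $g\ge3$ elements. Then either $c$ is standard, or $n\ge81$ and $k\ge20(n-1)/41$.
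\end{proposition}

\begin{proof}
The coloring has type (II); translate so that $a=0$. Put $u=\min G$, $v=\max G$ and $H=v-u$, so that $H\ge q(g-1)$. Every integer of a gap lies in an $\AP(3)$ with an end of that gap, so $c=\varphi$ on $[u,v]\setminus q\Z$. Also $2k\ge n-g$. By Lemma \ref{patterns}(b), either $q\ge31$ or $q\in\{15,17,21\}$.

\smallskip\noindent{\bf Case 1.} $q\ge31$.
One color occupies at least $20$ nonzero residues, so $k\ge20(g-1)\geq 40$. Hence $n\ge81$ and
$$41k\ge20(n-g)+20(g-1)=20(n-1).$$

\noindent{\bf Case 2.} $q\in\{15,17,21\}$, and some $x\notin q\Z$ lies in no $\AP(3)$ with an element of $G$.
We may assume $x>v$. No element of $G$ has the parity of $x$, so $H\ge2q(g-1)\ge30(g-1)$. Also $2v-x\notin I$, so $x-v>H$. Therefore $n-1>2H\ge60(g-1)\geq120$, and
$$2k\ge(n-1)-(g-1)>\tfrac{59}{60}(n-1)>\tfrac{40}{41}(n-1).$$

\noindent{\bf Case 3.} $q\in\{15,17,21\}$, and $c=\varphi$ on all of $I\setminus q\Z$.
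If $q=17$, then $c$ is standard by Lemma \ref{patterns}(b). Otherwise the integers coprime to $q$ have one color and, by Lemma \ref{patterns}(c), form at least half of $I$. This contradicts $k<n/2$.
\end{proof}

We record three consequences of the definition of $Q$ and of (\ref{Qformula}):
\begin{itemize}
\item[(Q1)] Every standard coloring of $[n]$ has a class of size at least $Q(n)$.
\item[(Q2)] $Q(n)\le(8(n-1)+19)/17$, and so $Q(n)<20(n-1)/41$ for $n\ge66$.
\item[(Q3)] $n-2Q(n)=t+(r\bmod2)-2\epsilon\ge-1$. This is at least $3$ for $n\ge57$. It is at most $0$ only for $n=3,5,20,22$ and for even $n\le16$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
The coloring $c_0$ is rainbow-free by the sufficiency argument for type (II). For $n\ge2$ it uses $\bG$ at most $\lceil n/17\rceil\le Q(n)$ times on $n$ consecutive integers. Hence $f(n)\le Q(n)$. The colorings
$$\bG\,\bR\bR\bB\bR\bB\bB\,\bG\qquad\text{and}\qquad\bG\,\bR\bR\bB\bR\bB\bB\,\bR\,\bR\bR\bB\bR\bB\bB\,\bG\,\bB$$
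have type (III), with a pattern modulo $7$. They show that $f(8)\le3$ and $f(16)\le7$.

Now let $c$ be a rainbow-free coloring of $[n]$ whose largest class has size $k<Q(n)$. By (Q3), $k<n/2$, so Theorem \ref{structure} applies. Proposition \ref{dichotomy}, with (Q1) and (Q2), gives $|G|\le2$. Thus
$$2\ge|G|\ge n-2k\ge n-2Q(n)+2.$$
Lemma \ref{small} excludes $n=3,5$. By (Q3), $n$ is even, $n\le22$, $n\neq18$, and equality holds throughout. So $G=\{0,d\}$ after translation, and red and blue each have exactly $k=Q(n)-1=n/2-1$ elements. It remains to show that $n\in\{8,16\}$. By Lemma \ref{patterns}(a), the modulus $q$ of the pattern lies in $\{7,15,17,21\}$.

\smallskip\noindent{\bf Case 1.} $c$ has type (II).
Then $q\geq15$ and $d=q$. Since $d$ is odd, every other integer of $I$ lies in an $\AP(3)$ with $0$ or $d$, so $c=\varphi$ on $I\setminus q\Z$. For $q=15,21$, Lemma \ref{patterns}(b),(c) gives a class of size at least $n/2$, a contradiction. For $q=17$ we have $n\in\{20,22\}$, and we may assume $\varphi(1)=\bR$. The gap has eight integers of each color. Read outwards, each tail is an initial segment of $\bR\bR\bB\bR$, and some tail is nonempty. So red outnumbers blue, a contradiction.

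\smallskip\noindent{\bf Case 2.} $c$ has type (III).
Every pattern modulo $17$ is symmetric, as $2^4\equiv-1$, so $q\ne17$.

If $q=7$, then $j=1$. Either $d=7$ and $n=8$, or $d=14$ and $15\le n\le17$, which gives $n=16$.

If $q=15$, the nonzero orbits of doubling are $\pm\{1,2,4,8\}$, $\{3,6,9,12\}$ and $\{5,10\}$. So a non-symmetric pattern has $j=1$, and $n=16$.

If $q=21$, then $n=22$ and the tails are empty. The nonzero orbits have sizes $6,6,3,3,2$. No union of them has size $10$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sr}]
The number $\sr(3,k)$ is the largest $n$ with $f(n)\le k$. For $k=8t,8t+1,\ldots,8t+7$, the largest $n$ with $Q(n)\le k$ is $17t$ plus $1,2,4,7,9,11,13,15$, respectively. By Theorem \ref{main}, the only corrections are $\sr(3,3)=8$ and $\sr(3,7)=16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
(a) If the largest class has size $k<20(n-1)/41$, then $|G|\ge n-2k>(n+40)/41\ge2$. By Proposition \ref{dichotomy} the coloring is standard.

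For sharpness, color $[0,41t]$ with green on the multiples of $41$, red on the nonzero quadratic residues modulo $41$, and blue elsewhere. Since $2$ and $-1$ are quadratic residues, this coloring has type (II). Its largest class has size $20t$. In a standard coloring of this interval, each of the two colors used outside the exceptional class has at least $16t>t+1$ elements. So green would lie in the exceptional class, which is impossible because $0$ and $41$ are green.

(b) Let $n\ge57$ and let $c$ be extremal. By Theorem \ref{main} and (Q3), Theorem \ref{structure} applies and $|G|\ge n-2Q(n)\ge3$. By Proposition \ref{dichotomy} and (Q2), $c$ is standard, and the other two conditions are clear. Conversely, a coloring satisfying the three conditions is rainbow-free by the sufficiency argument for type (II). Each of its colors other than $\bR,\bB$ is used at most $\lceil n/17\rceil\le Q(n)$ times.

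For $n=56$, let $S=\{1,2,4,8,13,16,26,32\}$ be the group of powers of $2$ modulo $51$. Let $\varphi$ be red on $S\cup(-S)\cup5S$ and blue elsewhere. Here $j=5$. Color $[0,55]$ with green at $0$ and $51$, with $\varphi$ between them, and with $\bR\bR\bB\bR$ on $[52,55]$. This coloring has type (III). Its class sizes are $27,27,2$, and $f(56)=27$, so it is extremal. If it were standard, its exceptional class would contain the green integers, and so would be $17\Z$. But $1$ and $5$ have the same color, whereas $c_0(1)\ne c_0(5)$.
\end{proof}

\section{General lemmas for rainbow-free colorings}\label{general}

\begin{lemma}\label{small}
For $n=3$ and $n=5$, every rainbow-free coloring of $[n]$ has a class of size greater than $n/2$.
\end{lemma}

\begin{proof}
This is clear for $n=3$. If all classes of a coloring of $[5]$ have size at most $2$, then one of them is a singleton $\{a\}$, and by symmetry $a\le3$. For $a=1,2,3$, respectively, the set $\{2,3,5\}$, $\{1,3,4\}$, $\{1,2,4,5\}$ must then be monochromatic, a contradiction.
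\end{proof}

\begin{lemma}[\cite{AM}]\label{Q}
Formula {\rm(\ref{Qformula})} holds.
\end{lemma}

\begin{proof}
A full period of $c_0$ has eight red and eight blue integers, so it suffices to consider intervals of $r\le16$ integers. Such an interval has at most one green integer, so red or blue occurs at least $\lfloor r/2\rfloor$ times. For $r=3,5$, Lemma \ref{small} raises this bound by one. The bound is attained on $[6,18]$ for $r=13$, on $[4,18]$ for $r=15$, and on $[0,r-1]$ otherwise.
\end{proof}

In the rest of this section, $c$ is a rainbow-free coloring of $I$ with three colors. The next statement is from \cite{AM}, where it is derived from a lemma of \cite{AF}. We give a direct proof.

\begin{lemma}[\cite{AM}]\label{solitary}
Some color is solitary.
\end{lemma}

\begin{proof}
Otherwise, take a shortest interval containing $\bR\bR$, $\bB\bB$ and $\bG\bG$. We may assume that it is $[0,z+1]$, that it begins with $\bR\bR$ and ends with $\bB\bB$, and that $J=[1,z]$ contains neither $\bR\bR$ nor $\bB\bB$. If two consecutive integers of $J$ were non-green, then red and blue would alternate throughout $J$, although $J$ contains green. So the least distance $\delta$ between non-green integers of $J$ is at least $2$.

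If $b\in J$ is blue, then $\lceil b/2\rceil$ is the midpoint of $b$ and one of the red integers $0,1$. Hence it is not green. Two blue integers of $J$ at distance $\delta$ would thus give two distinct non-green integers of $J$ at a smaller distance. By symmetry, the same holds for two red integers.

Let $x,x+\delta$ be the leftmost pair of non-green integers of $J$ at distance $\delta$. One is red and the other is blue. If $x>1$, then $x-1\ge\delta$, so $x-\delta$ lies in $J$ and is not green, contrary to the choice of $x$. So $x=1$ and $1+\delta$ is blue. But then $\lceil(1+\delta)/2\rceil$ is a non-green integer strictly between $1$ and $1+\delta$, a contradiction.
\end{proof}

\begin{lemma}\label{gap}
Let $(0,d)$ be a gap, where $d=2^sm$ and $m$ is odd. There is a pattern $\psi$ modulo $m$ such that $c(x)=\psi(x)$ for all $0<x<d$.
\end{lemma}

\begin{proof}
Let $0<x<d$ and $2x\ne d$. Applying $(*)$ to $\{0,x,2x\}$ or $\{2x-d,x,d\}$ gives $c(x)=c(2x\bmod d)$. If $m\nmid x$, iteration gives $c(x)=c(2^sx\bmod d)$, which depends only on $x$ modulo $m$. This defines $\psi$ outside $m\Z$, and $\psi(2x)=\psi(x)$. If $m\mid x$, then $d$ is even and the iteration reaches $d/2$. So we put $\psi(0)=c(d/2)$ when $d$ is even, and choose $\psi(0)$ arbitrarily when $d$ is odd.
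\end{proof}

If a gap carries a pattern $\varphi$ modulo $q$, then its own pattern agrees with $\varphi$ outside $q\Z$. We use this without comment when applying the next lemma.

\begin{lemma}\label{extend}
Let $(-d,0)$ be a gap with own pattern $\psi$, and suppose that $(0,w)\subseteq I$ contains no green integer. Let $0<x<w$.
\begin{itemize}
\item[\rm(a)] If $d$ is odd and $d\nmid x$, then $c(x)=\psi(x)$.
\item[\rm(b)] If $d$ is even, and either $x$ is even or $2x<w$, then $c(x)=\psi(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on $x$. One of $x/2$ and $(x-d)/2$ is an integer $y$. It lies in $(-d,x)$ and is not divisible by $d$. By $(*)$, $c(x)=c(y)=\psi(y)=\psi(2y)=\psi(x)$.

(b) Note that $d/2$ is a period of $\psi$. First let $2x<w$, and use induction on $x$. If $x=d/2$, then $c(x)=c(-x)=\psi(x)$. Otherwise, the progressions $\{0,x,2x\}$ and $\{-d,x-d/2,2x\}$ give
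$$c(x)=c(2x)=c(x-d/2)=\psi(x-d/2)=\psi(x).$$
For even $x<w$ it follows that $c(x)=c(x/2)=\psi(x/2)=\psi(x)$.
\end{proof}

\begin{lemma}\label{tails}
Suppose that $|G|\ge2$ and $G\subseteq q\Z$, and that every gap carries the same symmetric pattern $\varphi$ modulo $q$. Then $c(x)=\varphi(x)$ for every $x\notin q\Z$ that lies in an $\AP(3)$ of $I$ with a green integer.
\end{lemma}

\begin{proof}
Let $u=\min G$ and $v=\max G$. Call $x\in I\setminus q\Z$ {\it good} if $c(x)=\varphi(x)$. All non-multiples of $q$ in $[u,v]$ are good. If an $\AP(3)$ contains a green integer and a good integer, then its third term is good, by $(*)$ and the properties of $\varphi$. By symmetry we need only consider $x>v$.

If $G$ contains integers of both parities, choose a green $z\equiv x\pmod2$. Then $u<(x+z)/2<x$, and $x$ is good by induction.

Otherwise all gaps have even length. Let $x$ lie in an $\AP(3)$ with a green integer $z$. If $x$ and $z$ are its outer terms, then $x-v$ is even. If $x$ is its middle term, then $2x-z\in I$, and hence $2x-v\in I$. In both cases $x$ is good by Lemma \ref{extend}(b).

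If $z$ is the middle term, then $2z-x\in I$, and hence $2v-x\in I$. It therefore suffices to prove that a non-multiple of $q$ in either tail is good whenever its reflection in the nearer of $u,v$ lies in $I$. We use induction on its distance from $[u,v]$. Let $x>v$ and $x'=2v-x\in I$. If $x'\ge u$, then $x'$ is good. If $x'<u$, then $x'$ is closer to $[u,v]$ than $x$ is, and its reflection $2u-x'=x-2(v-u)$ lies in $I$. So $x'$ is good by induction. In either case $x$ is good.
\end{proof}

\section{Lemmas specific to the main theorems}\label{specific}

We begin with two lemmas about patterns.

\begin{lemma}\label{patterns}
{\rm(a)} If there is a rich pattern modulo $q\le21$, then $q\in\{7,15,17,21\}$. A rich pattern modulo $7$ gives different colors to $\{1,2,4\}$ and $\{3,5,6\}$.

{\rm(b)} A rich symmetric pattern modulo $q$ satisfies one of the following.
\begin{itemize}
\item $q\in\{15,21\}$, and all integers coprime to $q$ have the same color.
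\item $q=17$, and up to exchanging the colors the pattern agrees with $c_0$ outside $17\Z$.
\item $q\ge31$, and one color occupies at least $20$ nonzero residues.
\end{itemize}

{\rm(c)} Let $q\in\{15,21\}$. If an interval contains at least two multiples of $q$, then at least half of its elements are coprime to $q$.
\end{lemma}

\begin{proof}
No pattern modulo $1$ is rich. If $q$ is a prime power, then one of any two consecutive integers is a unit modulo $q$. So a rich pattern modulo a prime power is not constant on the units. The number $2$ is a primitive root modulo $3,5,9,11,13,19,25,27,29,37$, so these moduli have no rich patterns. This gives (a), since the two sets in its statement are the nonzero orbits of doubling modulo $7$.

For (b), the units modulo $7,15,21,23,35,39$ are generated by $2$ and $-1$. This excludes $7$ and $23$, settles $15$ and $21$, and gives $24$ residues of one color for $35$ and $39$. Modulo $17$, the nonzero orbits are the red and blue classes of $c_0$. Modulo $31$ and modulo $33$, the group generated by $2$ and $-1$ has three orbits of size $10$, and two of them have the same color. For $q\ge41$, one color occupies at least $(q-1)/2\ge20$ nonzero residues.

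For (c), the units modulo $15$ and $21$ are, respectively,
$$1,2,4,7,8,11,13,14\qquad\text{and}\qquad1,2,4,5,8,10,11,13,16,17,19,20.$$
In each list the $i$th entry is at most $2i-1$. It follows that at least half of $1,\ldots,T$ are coprime to $q$, for every $T$. This handles the parts of the interval outside its first and last multiples of $q$. If these multiples are at distance $H\geq15$, then at least $8H/15\ge(H+1)/2$ integers between them are coprime to $q$.
\end{proof}

\begin{lemma}\label{sparse}
Let $\psi$ be a pattern modulo $m$ that is not rich, with $\psi(1)=\bR$. Put
$$N=\{x\in\Z: m\mid x\text{ or }\psi(x)=\bB\}\quad\text{if }m\ge3,\qquad N=\emptyset\quad\text{if }m=1.$$
Then $N$ contains none of $\pm1,\pm2$, we have $x\in N$ if and only if $2x\in N$, and no two elements of $N$ differ by $1$, $2$ or $4$.
\end{lemma}

\begin{proof}
Let $m\ge3$. The integers $1,2$ are red, and $-1,-2$ have the same color. As $\psi$ is not rich, that color is red. Two consecutive elements of $N$ would therefore both be blue non-multiples of $m$, making $\psi$ rich. Invariance under doubling is clear. Finally, if $x,x+2^i\in N$ and $2^iy\equiv x\pmod m$, then $y,y+1\in N$, which is impossible.
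\end{proof}

In the last two lemmas, $c$ is a rainbow-free coloring of $I$ that uses all three colors, and green is solitary. In particular, every gap has length at least $2$. The first of them is the key step.

\begin{lemma}\label{spread}
If $|G|\ge3$ and some gap is rich, then all gaps carry the same rich symmetric pattern.
\end{lemma}

\begin{proof}
Among all rich patterns carried by gaps, choose one, $\varphi$, with the smallest modulus $q$. Suppose that $(-d,0)$ carries $\varphi$ and that $(0,w)$ is the next gap. We show that $(0,w)$ carries $\varphi$ and that $\varphi$ is symmetric. The same argument applies to the left, so this proves the lemma.

\smallskip\noindent{\bf Step 1.} {\it If $d=q$, then $w\ge q$.}
Suppose that $w<q=d$. By minimality of $q$, the own pattern $\psi$ of $(0,w)$ is not rich. Let $m$ be its modulus. Say that $\psi(1)=\bR$, and let $N$ be as in Lemma \ref{sparse}. We claim that all integers of $(-d,0)\setminus N$ are red. This is a contradiction, since $(-d,0)$ then contains no $\bB\bB$.

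If $w$ is odd, the claim is the mirror image of Lemma \ref{extend}(a). Let $w$ be even. The mirror image of Lemma \ref{extend}(b) gives $c=\psi$ on $(-d/2,0)$. For odd $x\in(0,w)$, the middle term of $\{-d,(x-d)/2,x\}$ lies in $(-d/2,0)$, so
$$\psi(x)=\psi((x-d)/2)=\psi(x-d).$$
These $w/2\ge m$ consecutive odd integers $x$ cover all residues modulo $m$. Hence $d$ is a period of $\psi$. For $-d<y<-d/2$, rule $(*)$ gives $c(y)=c(2y+d)$, and $y<2y+d<0$. By downward induction on $y$, we get $c(y)=\psi(2y+d)=\psi(y)$. So $c=\psi$ on all of $(-d,0)$, and the claim follows.

\smallskip\noindent{\bf Step 2.} {\it If $q\nmid x$ and $q\nmid x+w$, then $\varphi(x+w)=\varphi(x)$.}
Changing $x$ by a multiple of $q$, we may assume that $x\equiv w\pmod2$, and also that $x\in(-2q,0)$ if $d\ge2q$, or $x\in(-q,q)$ if $d=q$. Put $y=(x+w)/2$, so that $q\nmid y$.

If $d\ge2q$, then $x\in(-d,0)$ and $y\in(-d,w/2)$. If $d=q$, then $d$ is odd and $x,y\in(-d,w)$ by Step 1. In both cases the hypothesis and Lemma \ref{extend} give $c(x)=\varphi(x)$ and $c(y)=\varphi(y)$. Applying $(*)$ to $\{x,y,w\}$, we obtain $\varphi(x)=\varphi(y)=\varphi(2y)=\varphi(x+w)$.

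\smallskip\noindent{\bf Step 3.} {\it $q$ divides $w$.}
Let $q'=\gcd(q,w)$. If $q'=1$, Step 2 gives $\varphi(w)=\varphi(2w)=\cdots=\varphi((q-1)w)$. Then $\varphi$ is constant outside $q\Z$, and so is not rich. Hence $q'\ge3$.

By Step 2, $\varphi$ is constant on each nonzero residue class modulo $q'$. So it agrees outside $q'\Z$ with a pattern $\varphi'$ modulo $q'$, and $(-d,0)$ carries $\varphi'$. This pattern is rich. Indeed, for either color $X$, take consecutive integers of $\varphi$-color $X$. If neither is divisible by $q'$, they serve for $\varphi'$. Otherwise one of them is $\pm1$ modulo $q'$, so $\varphi'$ gives color $X$ to both of $1,2$ or to both of $-1,-2$. By minimality, $q'=q$.

\smallskip\noindent{\bf Step 4.} {\it Conclusion.}
By Lemma \ref{extend}, $c=\varphi$ on $(0,w/2)\setminus q\Z$. If $w/2$ is an integer, it is a multiple of $q$. For $w/2<x<w$ with $q\nmid x$, induction on $x$ gives $c(x)=c(2x-w)=\varphi(2x-w)=\varphi(x)$. Thus $(0,w)$ carries $\varphi$. Finally, for $0<x<q$ we have $\varphi(x)=c(x)=c(-x)=\varphi(-x)$.
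\end{proof}

\begin{lemma}\label{poor}
If $|G|\ge2$ and no gap is rich, then all integers adjacent to green integers have the same color, and this color has at least $n/2$ elements.
\end{lemma}

\begin{proof}
By Lemma \ref{sparse}, the first and last integers of a gap have the same color. By $(*)$, so do the two integers adjacent to a green one. This proves the first assertion; say the common color is red.

The {\it surplus} of a set is its number of red elements minus its number of other elements. We must show that $I$ has nonnegative surplus. Partition $I$ into the two tails, the integer $\max G$, and the gaps, each taken with its left end.

\smallskip\noindent{\it Gaps.}
Consider a gap of length $d$ whose own pattern has modulus $m$, and let $N$ be as in Lemma \ref{sparse}. If $m=1$, the gap with its left end has surplus $d-2$. If $m\ge3$, the periodic set $N$ has density at most $1/3$, so the surplus is at least $d/3$.

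\smallskip\noindent{\it Tails.}
Reflecting and translating, write a tail as $[1,T]$ and the adjacent gap as $(-d,0)$, with $m$ and $N$ as above. If $d$ is odd, Lemma \ref{extend}(a) shows that $[1,T]\setminus N$ is red. So the surplus is nonnegative.

Let $d$ be even, and put $h=\lfloor T/2\rfloor$. By Lemma \ref{extend}(b), for each $y\in[1,h]\setminus N$ both $y$ and $2y$ are red. We count the integers $2y$ and the odd integers $y$.

If $m=1$, this gives at least $h+\lceil h/2\rceil$ red integers. As $1$ is red, a nonempty tail has surplus at least $1$.

If $m\ge3$, then by Lemma \ref{sparse} the set $N\cap[1,h]$ has at most $h/3$ elements, of which at most $(h+3)/6$ are odd. The number of red integers is therefore at least
$$h+\lceil h/2\rceil-\left\lfloor\frac h3+\frac{h+3}6\right\rfloor=h,$$
so the surplus is at least $-1$.

Call a tail {\it deficient} if its surplus is $-1$. The gap adjacent to a deficient tail has $d$ even and $m\ge3$. So $d\ge6$, and this gap contributes at least $2$. Recall that $\max G$ contributes $-1$.

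\smallskip\noindent{\bf Case 1.} No tail is deficient.
The total is nonnegative if some gap contributes at least $1$. Otherwise all gaps have length $2$. Blue then occurs only in the tails, so some tail is nonempty, and it contributes at least $1$.

\smallskip\noindent{\bf Case 2.} Exactly one tail is deficient.
The total is at least $2-1-1=0$.

\smallskip\noindent{\bf Case 3.} Both tails are deficient.
If $|G|\ge3$, the first and last gaps together contribute at least $4$. If $|G|=2$ and $d\ge10$, the only gap contributes at least $4$. In both situations the total is positive.

The remaining possibility is $G=\{0,6\}$, up to translation. The gap then carries the symmetric pattern modulo $3$ that is red outside $3\Z$. Choose a tail that is not longer than the other. Each of its integers has its reflection in the nearer green integer inside $I$. By Lemma \ref{tails}, all non-multiples of $3$ in this tail are red. So this tail is not deficient, a contradiction.
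\end{proof}

\end{document}
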